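\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{myclaim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\stor}{\textsc{Steiner Orientation}}
\newcommand{\maxstor}{\textsc{Max Steiner Orientation}}
\newcommand{\terms}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\title{Steiner orientation has approximation threshold $\sqrt{k}$, even in FPT time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best exponent of approximation for \maxstor{}, the problem of orienting an $n$-vertex mixed graph so that as many as possible of $k$ terminal pairs are joined by directed paths. For every $\eps>0$, approximation within $k^{1/2-\eps}$ is $W[1]$-hard parameterized by $k$. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm achieves either this ratio or the ratio $n^{1-\eps}$. The earlier lower bounds, due to W\l{}odarczyk [ICALP 2020], were sublogarithmic.

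We also give a polynomial-time $\Oh(\sqrt{k}\log k)$-approximation. Together with the trivial ratio $n$, it shows that both exponents are optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graph orientation problems ask for directions on the edges of a network that keep prescribed connections usable. In \stor{} we are given a mixed graph $G$, which has both arcs and undirected edges, and $k$ terminal pairs $(s_i,t_i)$. An orientation of the undirected edges \emph{satisfies} a pair if the resulting digraph has a path from $s_i$ to $t_i$, and the question is whether all pairs can be satisfied at once. The problem is polynomial-time solvable on undirected graphs~\cite{hassin-megiddo} and NP-complete on mixed graphs~\cite{arkin-hassin}.

The maximization version, \maxstor{}, asks to satisfy as many pairs as possible. It is also known as \textsc{Maximum Mixed Graph Orientation}, and it models the inference of signal directions in protein networks from cause--effect pairs~\cite{medvedovsky,silverbush}. On undirected graphs, Medvedovsky et al.~\cite{medvedovsky} gave an $\Oh(\log n)$-approximation, later improved to $\Oh(\log n/\log\log n)$ by Gamzu, Segev, and Sharan~\cite{gss}. Mixed graphs have been much more resistant. Elberfeld et al.~\cite{elberfeld} obtained the first sublinear ratio, together with a constant-factor lower bound, and Gamzu and Medina~\cite{gamzu-medina} improved the ratio to $\Oh((nk)^{1/3})$.

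Further lower bounds came from parameterized complexity. Cygan, Kortsarz, and Nutov~\cite{ckn} solved \stor{} in time $n^{\Oh(k)}$, and Pilipczuk and Wahlstr\"om~\cite{pw} proved it $W[1]$-hard using a grid gadget that they had designed for \textsc{Directed Multicut}. Chitnis, Feldmann, and Such\'y~\cite{cfs} extended the hardness to planar graphs and, under Gap-ETH, excluded FPT approximation within a small constant. W\l{}odarczyk~\cite{wlodarczyk} then introduced a gap amplification for the problem. He excluded all ratios of the form $(\log k)^{o(1)}$ in FPT time, and derived a sublogarithmic lower bound for polynomial time as well. These are the strongest lower bounds that we know of. They leave open whether the true ratio is logarithmic, as the undirected case suggests, or polynomial, as it is for the known algorithms.

\paragraph{Our results.}
We show that the ratio is polynomial, and we find the exponent.

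\begin{theorem}\label{thm:fpt}
For every $\eps>0$, it is $W[1]$-hard, parameterized by $k$, to distinguish instances of \maxstor{} in which all $k$ pairs can be satisfied from instances in which fewer than $k^{1/2+\eps}$ can. In particular, there is no FPT approximation with ratio $k^{1/2-\eps}$ unless $\mathrm{FPT}=W[1]$. Under the Exponential Time Hypothesis (ETH), there is a $\delta>0$ such that this ratio cannot be achieved in time $f(k)n^{k^\delta}$ for any computable $f$.
\end{theorem}

The same reduction applies to polynomial-time algorithms, at the price of being randomized.

\begin{theorem}\label{thm:poly}
Unless $\mathrm{NP}=\mathrm{ZPP}$, for no $\eps>0$ does \maxstor{} have a polynomial-time approximation with ratio $n^{1-\eps}$ or with ratio $k^{1/2-\eps}$.
\end{theorem}

Call a pair \emph{routable} if some orientation satisfies it. All routable pairs with a common source are satisfied by a single out-branching, so ratio $n$ is trivial, and the first bound of Theorem~\ref{thm:poly} has the optimal exponent. The bounds in terms of $k$ are matched by the following structural result.

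\begin{theorem}\label{thm:upper}
Every mixed graph with $k\geq 1$ routable pairs has an orientation that satisfies at least $\sqrt{k}/(640\log(2k))$ of them, and such an orientation can be found in polynomial time.
\end{theorem}

After discarding the pairs that are not routable, we obtain an $\Oh(\sqrt{k}\log k)$-approximation. This improves on the ratio $\Oh((nk)^{1/3})$ whenever $k=o(n^2/\log^6 n)$. It also shows that FPT time gives no better exponent than polynomial time.

\paragraph{Discussion.}
Our construction resembles the grid of Pilipczuk and Wahlstr\"om~\cite{pw}. Two commodities cross in it, one along a row and one along a column. Nothing stops a commodity from turning at a crossing. However, its entry and exit are prescribed, and in an acyclic grid a turn can never be undone. Each commodity is therefore confined to a straight line, and an arbitrary test can be placed where the lines meet.

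For a large gap we need many commodities at every crossing. The property of rows and columns that matters is that neither direction is an average of other available directions, and the same holds for any set of vectors on a sphere. We thus use a grid of high dimension, with almost $\sqrt{k}$ lines through a typical point. At every point we place an entire hard instance, for example one produced by the reduction of~\cite{pw}, and each line must use one of its terminal pairs, chosen at random. For a no-instance, any set of lines that is larger than the set of points asks some point for all of its pairs, and so cannot be satisfied.

Several ingredients here are borrowed. The plan of wiring copies of an instance together in layers, at random, is W\l{}odarczyk's~\cite{wlodarczyk}. Directions on a sphere go back to Behrend~\cite{behrend}, and layered graphs with unique paths built from such sets are a standard tool~\cite{alon,hesse}. Abboud and Bodwin~\cite{abboud-bodwin} substitute gadgets into them to prove lower bounds for spanners.

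The exponent $1/2$ has a simple explanation. Suppose that all routes in an acyclic graph are unique. Then three routes cannot meet pairwise at three distinct points, since one of them would have a detour along the other two. As for triangle-free graphs, we find either about $\sqrt{k}$ disjoint routes, or one route met by about $\sqrt{k}$ others that do not interfere with each other elsewhere. The work in Theorem~\ref{thm:upper} lies in removing the assumption of uniqueness. We do this by classifying detours according to their length, and by using the longest ones to merge nearby routes.

\paragraph{Organization and notation.}
Section~\ref{sec:hardness} contains the reduction behind Theorems~\ref{thm:fpt} and~\ref{thm:poly}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

We write $[r]=\{1,\ldots,r\}$, and $\log$ is the binary logarithm. A path or cycle in a mixed graph traverses arcs forwards and undirected edges in either direction. For an instance $(G,\terms)$, let $\opt(G,\terms)$ be the largest number of pairs satisfied by one orientation. An algorithm has ratio $\rho$ if it always satisfies at least $\opt(G,\terms)/\rho$ pairs. For ETH see~\cite{eth}. We use the following known hardness of the exact problem.

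\begin{theorem}[\cite{arkin-hassin} and Theorem~1.2 of~\cite{pw}]\label{thm:base}
Deciding whether all $h$ terminal pairs of an $n$-vertex mixed graph can be satisfied is NP-hard, and $W[1]$-hard parameterized by $h$. Under ETH it cannot be done in time $f(h)n^{o(h/\log h)}$ for any computable $f$.
\end{theorem}

\section{Hardness for \maxstor}\label{sec:hardness}
Both lower bounds follow from one self-reduction.

\begin{lemma}\label{lem:amplify}
For every $\eps\in(0,1)$ there are constants $a_0$ and $C$ and a randomized algorithm with the following properties. Its input is an instance $(G,\terms)$ with $h$ pairs and an integer $a\geq\max(h,a_0)$. In time polynomial in $a$ and the size of $G$, it outputs an integer $M$ and an instance $(G',\terms')$ with $M|V(G)|$ vertices and $k$ distinct pairs, where
$$a\leq M^{\eps}\qquad\text{and}\qquad M^{2-\eps}\leq k\leq a^C.$$
Moreover:
\begin{enumerate}
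\item if $\opt(G,\terms)=h$, then $\opt(G',\terms')=k$;
\item if $\opt(G,\terms)<h$, then $\opt(G',\terms')<M$ with probability at least $1/2$.
\end{enumerate}
At an additional cost in time that is bounded by a computable function of $a$, the algorithm can be made deterministic, and then the second conclusion always holds.
\end{lemma}

\paragraph{Construction.}
Let $\terms=\{(s_1,t_1),\ldots,(s_h,t_h)\}$. Fix an integer $d\geq 4$ such that
\begin{equation}\label{eq:d}
d^2\geq 1/\eps\qquad\text{and}\qquad 2d^2-1\geq(2-\eps)(d^2+2d+3).
\end{equation}
Put $C=2d^2+2d$, and choose $a_0\geq 2^d$ so that $2a^{C+1}\leq e^a$ for all $a\geq a_0$. Set $r=a^d$ and $\ell=a^2$.

The vectors of $[r]^d$ have at most $dr^2$ distinct squared Euclidean lengths. Let $Y\subseteq[r]^d$ be a largest set of vectors of equal length, so that $r^{d-2}/d\leq|Y|\leq r^d$.

A \emph{point} is a pair $(j,z)$ with $j\in[\ell]$ and $z\in[2\ell r]^d$, and we call $j$ its \emph{layer}. A \emph{line} is a pair $\lambda=(x,y)$ with $x\in[\ell r]^d$ and $y\in Y$, and we call $y$ its \emph{direction}. The line visits the points
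$$\lambda_j=(j,\,x+jy),\qquad j\in[\ell].$$
Any two of these points determine $\lambda$. Let $M$ be the number of points and $k$ the number of lines. Then $M=2^da^{d^2+2d+2}$ and $k=a^{d^2+2d}|Y|$. Since $a\geq 2^d\geq d$, we have
$$a^{d^2}\leq M\leq a^{d^2+2d+3}\qquad\text{and}\qquad a^{2d^2-1}\leq k\leq a^{C}.$$
By~\eqref{eq:d}, the numerical claims of the lemma follow.

For every line $\lambda$ and layer $j$, choose a \emph{label} $c(\lambda,j)\in[h]$ uniformly and independently. The instance $(G',\terms')$ is built as follows.
\begin{itemize}
\item For every point $p$, take a copy $G^p$ of $G$, with terminals $s_i^p$ and $t_i^p$.
\item For every line $\lambda$ and every $j<\ell$, add a \emph{connecting arc} from $t^{\lambda_j}_{c(\lambda,j)}$ to $s^{\lambda_{j+1}}_{c(\lambda,j+1)}$.
\item For every line $\lambda$, add the terminal pair $\bigl(s^{\lambda_1}_{c(\lambda,1)},\,t^{\lambda_\ell}_{c(\lambda,\ell)}\bigr)$.
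\end{itemize}
As two points determine a line, the $k$ pairs are distinct, and any two copies of $G$ are joined by at most one connecting arc. For fixed $\eps$, the construction takes polynomial time.

A path may enter a copy of $G$ on one line and leave it on another. We first check that this is of no use to any terminal pair.

\begin{myclaim}\label{cl:straight}
An orientation of $G'$ satisfies the pair of a line $\lambda$ if and only if, for every $j\in[\ell]$, its restriction to $G^{\lambda_j}$ satisfies the pair with index $c(\lambda,j)$.
\end{myclaim}
\begin{proof}
If the condition holds, concatenate the paths inside the copies with the connecting arcs of $\lambda$.

Conversely, let $\lambda=(x,y)$ and consider a directed path between its terminals. Every connecting arc leads from one layer to the next, so the path visits exactly one copy of $G$ in each layer. Let $y_1,\ldots,y_{\ell-1}\in Y$ be the directions of the lines whose connecting arcs it uses. Comparing the first point with the last gives $\sum_j y_j=(\ell-1)y$. All vectors of $Y$ have the same length, and hence
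$$\sum_{j=1}^{\ell-1}\|y_j-y\|^2=2(\ell-1)\|y\|^2-2\Bigl\langle\sum_{j=1}^{\ell-1}y_j,\,y\Bigr\rangle=0.$$
Thus $y_j=y$ for all $j$, and the path visits the copies $G^{\lambda_1},\ldots,G^{\lambda_\ell}$. The only arc between two consecutive such copies is that of $\lambda$. Therefore the part of the path inside $G^{\lambda_j}$ leads from the source with index $c(\lambda,j)$ to the sink with the same index.
\end{proof}

\paragraph{From a yes-instance to a full orientation.}
Suppose that some orientation of $G$ satisfies all $h$ pairs, and use it in every copy. By Claim~\ref{cl:straight}, all $k$ pairs of $G'$ are satisfied, whatever the labels are.

\paragraph{From a no-instance to a small optimum.}
Let $\mu$ be a function from the points to $[h]$. We say that a line $\lambda$ \emph{avoids} $\mu$ if $c(\lambda,j)\neq\mu(\lambda_j)$ for all $j\in[\ell]$. The labeling $c$ is \emph{good} if every such function $\mu$ is avoided by fewer than $M$ lines.

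\begin{myclaim}\label{cl:good}
The labeling is good with probability at least $1/2$.
\end{myclaim}
\begin{proof}
Fix $\mu$. The lines avoid $\mu$ independently, each with probability
$$\pi=(1-1/h)^\ell\leq e^{-\ell/h}\leq e^{-a}.$$
By the choice of $a_0$ we have $k\pi\leq a^Ce^{-a}\leq 1/(2a)\leq 1/(2h)$. So the probability that at least $M$ lines avoid $\mu$ is at most $\binom{k}{M}\pi^M\leq(2h)^{-M}$. There are $h^M$ functions $\mu$, and a union bound shows that $c$ fails to be good with probability at most $2^{-M}$.
\end{proof}

Assume now that $\opt(G,\terms)<h$ and that $c$ is good, and take any orientation of $G'$. For every point $p$, let $\mu(p)$ be the index of a pair that is not satisfied inside $G^p$. By Claim~\ref{cl:straight}, every line whose pair is satisfied avoids $\mu$. Hence fewer than $M$ pairs are satisfied.

Finally, whether a labeling is good does not depend on $G$, and the numbers of lines, points, and labels are bounded in terms of $a$. A good labeling exists by Claim~\ref{cl:good}, so exhaustive search finds one in time bounded by a computable function of $a$. This proves Lemma~\ref{lem:amplify}.

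\paragraph{From the gap to the lower bounds.}
We may assume that $\eps<1/2$.

For Theorem~\ref{thm:fpt}, apply the deterministic version of Lemma~\ref{lem:amplify} with $a=\max(h,a_0)$. This is a parameterized reduction, as $k\leq a^C$. A no-instance is mapped to an instance whose optimum is less than $M\leq k^{1/(2-\eps)}\leq k^{1/2+\eps}$, and a yes-instance to one whose optimum is $k$. An algorithm with ratio $k^{1/2-\eps}$ tells these cases apart. If it ran in time $f(k)n^{k^\delta}$ with $\delta=1/(2C)$, it would decide the original instance in time $g(h)|V(G)|^{\Oh(\sqrt{h})}$ for a computable $g$. Theorem~\ref{thm:base} now gives all the assertions.

For Theorem~\ref{thm:poly}, apply the randomized version with $\eps/2$ in place of $\eps$ and with $a=\max(h,|V(G)|,a_0)$. The output has $n\leq Ma\leq M^{1+\eps/2}$ vertices and $k\geq M^{2-\eps/2}$ pairs. Consequently,
$$k/n^{1-\eps}\geq M^{2-\eps/2-(1+\eps/2)(1-\eps)}\geq M\qquad\text{and}\qquad k/k^{1/2-\eps}\geq M.$$
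Run an algorithm with either of the two ratios, and accept if it satisfies at least $M$ pairs. A yes-instance is always accepted, and a no-instance is rejected with probability at least $1/2$. Thus $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.

The construction also shows that the exponent in Theorem~\ref{thm:upper} cannot be raised, regardless of running time. Let $G$ be a single undirected edge $uv$ with the pairs $(u,v)$ and $(v,u)$, and let $a$ grow. By Claim~\ref{cl:straight}, every pair of $G'$ is routable. Yet for a good labeling, fewer than $k^{1/2+\eps}$ of them can be satisfied together.

\section{Orientation bound for $k$ routable pairs}\label{sec:upper}
We now prove Theorem~\ref{thm:upper}. In this section terminal pairs are counted with multiplicity, and the two ends of a pair may coincide.

We begin with the usual reduction to acyclic instances~\cite{arkin-hassin,silverbush}. As long as $G$ has a cycle, orient its undirected edges along the cycle, contract it to a vertex, and delete loops. Routable pairs stay routable, and any orientation of the contracted graph extends to an orientation of $G$ that satisfies the same pairs. So we may assume that $G$ has no cycle. Then the undirected edges form a spanning forest, and contracting its trees gives a directed acyclic graph $D$. We call the vertices of $D$ \emph{nodes}, and identify each node with its tree.

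For $i\in[k]$, fix a directed path $P_i$ in $D$ from the node of $s_i$ to the node of $t_i$. Pair $i$ can be satisfied by orienting only the trees on $P_i$. In particular, pairs whose paths are disjoint can be satisfied together. We will show that if many of the paths intersect, then many pairs can be routed through one of them.

Inside a single node we use the centroid argument of Medvedovsky et al.~\cite{medvedovsky}. We include the proof because we need a bound in terms of the number of pairs.

\begin{lemma}\label{lem:tree}
Given a forest and $q\geq 1$ ordered pairs of vertices, each within one tree, we can find in polynomial time an orientation that satisfies at least $q/(4\log(2q))$ of the pairs.
\end{lemma}
\begin{proof}
Every tree $T$ has a vertex $v$ such that no component of $T-v$ contains both ends of more than half of the pairs in $T$. To find it, start anywhere and keep stepping into an offending component. The walk never turns back, since the two sides of an edge cannot both be offending. Assign to $v$ the pairs whose path contains $v$, and recurse on the components of $T-v$.

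All pairs are assigned within $\log(2q)$ levels of recursion, so some level receives at least $q/\log(2q)$ of them. The trees of this level are disjoint. In each of them, orient every branch at the chosen vertex $v$ either entirely towards $v$ or entirely away from $v$, uniformly and independently. Each pair of the level is satisfied with probability at least $1/4$. The method of conditional expectations makes the choice deterministic.
\end{proof}

Gamzu and Medina~\cite{gamzu-medina} exploit families of routes that pass through a common vertex. The next definition replaces the vertex by a path.

\begin{definition}
A \emph{bundle} consists of a directed path $P$ in $D$, called the \emph{spine}, a set $I\subseteq[k]$, and for each $i\in I$ a directed path $Q_i$ from the node of $s_i$ to the node of $t_i$ that meets $P$. Let $A$ be the set of nodes that occur on some $Q_i$ before its first node on $P$, and let $B$ be the set of nodes that occur on some $Q_i$ after its last node on $P$. We require that $A\cap B=\emptyset$. The \emph{size} of the bundle is $|I|$.
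\end{definition}

\begin{lemma}\label{lem:bundle}
Given a bundle of size $q\geq 1$, we can find in polynomial time an orientation that satisfies at least $q/(8\log(2q))$ pairs.
\end{lemma}
\begin{proof}
The sets $A$, $B$, and $V(P)$ are pairwise disjoint, so we may orient their trees separately.

For $u\in A$, let $\alpha(u)$ be the earliest node of $P$ that can be reached from $u$ by a path whose other nodes lie in $A$. Select an arc of $G$ that starts such a path, and orient the tree $u$ towards the tail of this arc. The arc leads either to $\alpha(u)$ or to a node $u'\in A$ with $\alpha(u')=\alpha(u)$. As $D$ is acyclic, every vertex of $u$ now reaches some vertex of $\alpha(u)$. Treat $B$ symmetrically. For $u\in B$, take the latest node of $P$ that reaches $u$ through $B$, select the last arc of such a path, and orient $u$ away from its head.

For each $i\in I$ we obtain a vertex $s_i'$ reachable from $s_i$ and a vertex $t_i'$ that reaches $t_i$, lying in nodes $\alpha_i$ and $\beta_i$ of $P$ respectively. (A terminal whose node is already on $P$ is kept as it is.) The node $\alpha_i$ is not later than the first node of $Q_i$ on $P$, and $\beta_i$ is not earlier than the last one. Hence $\alpha_i$ equals or precedes $\beta_i$. It remains to connect many of the pairs $(s_i',t_i')$ by orienting the trees of $P$.

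If $\alpha_i=\beta_i$ for at least $q/2$ indices, apply Lemma~\ref{lem:tree} to these pairs. Otherwise, lift $P$ to a path of $G$, which traverses each tree $u$ of $P$ from a vertex $x_u$ to a vertex $y_u$. Orient each such tree either towards $y_u$ or away from $x_u$, uniformly and independently. Both choices direct the lifted path forwards. A pair with $\alpha_i\neq\beta_i$ is connected whenever $\alpha_i$ receives the first choice and $\beta_i$ the second, which happens with probability $1/4$. So at least $q/8$ pairs are satisfied in expectation, and we derandomize as before.
\end{proof}

Let $H$ be the \emph{intersection graph} on $[k]$, in which distinct $i$ and $j$ are adjacent if $P_i$ and $P_j$ share a node. The main step of the proof is the following.

\begin{lemma}\label{lem:dense}
If $H$ has $m\geq 1$ edges, then we can find in polynomial time a bundle of size at least $m/(80k\log(2k))$.
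\end{lemma}
\begin{proof}
For every edge $ij$ of $H$, \emph{mark} one common node of $P_i$ and $P_j$. Fix a topological order of $D$, and let $\tau(u)$ be the number of marked nodes up to and including $u$. Then $\tau$ is nondecreasing along directed paths, it takes distinct values on distinct marked nodes, and $0\leq\tau\leq m\leq k^2/2$. The \emph{span} of a directed path from $u$ to $v$ is $\tau(v)-\tau(u)$.

For an edge $ij$ of $H$ and an integer $\sigma\geq 0$, we say that $i$ \emph{follows $j$ at scale $\sigma$} if there is a directed path $R$ in $D$ such that
\begin{itemize}
\item both ends of $R$ lie on $P_i$, and $R$ has span at most $4\sigma$;
\item $R$ contains a subpath of $P_j$ of span at least $\sigma$.
\end{itemize}
We call $R$ a \emph{detour}. The marked node of $ij$ is by itself a detour at scale $0$. Let $\sigma_{ij}$ be the largest scale at which one of $i$ and $j$ follows the other. To compute it, together with a detour, try all choices for the ends of $R$ and of the subpath, and test reachability in $D$.

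Charge each edge $ij$ to an endpoint that is followed by the other endpoint at scale $\sigma_{ij}$. Some $j$ is charged at least $m/k$ times, and we take $P=P_j$ as the spine. Sort the edges charged to $j$ into classes: one for $\sigma_{ij}=0$, and one for $b\leq\sigma_{ij}<2b$ for each power of two $b\leq k^2/2$. There are at most $2\log(2k)$ classes. Let $I_0$ be the set of indices $i$ with $ij$ in a largest class, and put $b=1$ if this is the class of scale $0$. In either case,
\begin{equation}\label{eq:class}
|I_0|\geq\frac{m}{2k\log(2k)}\qquad\text{and}\qquad\sigma_{ij}<2b\quad\text{for all }i\in I_0.
\end{equation}

For $i\in I_0$, let $R_i$ be a detour witnessing that $i$ follows $j$ at scale $\sigma_{ij}$; at scale $0$ we use the marked node of $ij$. By~\eqref{eq:class}, the span of $R_i$ is less than $8b$. Let $Q_i$ be obtained from $P_i$ by replacing the part between the ends of $R_i$ with $R_i$. This is a directed path, because $D$ is acyclic.

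We first show that the detours can be gathered at well-separated nodes of the spine.

\begin{myclaim}\label{cl:hubs}
We can find a set $I\subseteq I_0$ with $|I|\geq|I_0|/40$ and nodes $v_i\in V(R_i)\cap V(P)$ for $i\in I$ such that, for all $i,i'\in I$, either $v_i=v_{i'}$ or $|\tau(v_i)-\tau(v_{i'})|\geq 32b$.
\end{myclaim}
\begin{proof}
In the class of scale $0$, let $v_i$ be the marked node of $ij$, and put $z_i=\tau(v_i)$. In any other class, $R_i$ contains a subpath of $P$ from some node $u$ to some node $u'$ with $\tau(u')-\tau(u)\geq b$. Choose an integer $z_i$ with $\tau(u)<z_ib\leq\tau(u')$, and let $v_i$ be the first node of $P$ with $\tau(v_i)\geq z_ib$. This node lies on the subpath, and hence on $R_i$.

In both cases $v_i$ is determined by $z_i$, and $z_ib\leq\tau(v_i)<z_ib+8b$, since $R_i$ has span less than $8b$. Let $I$ consist of the indices $i$ for which $z_i$ lies in the most frequent residue class modulo $40$. If $i,i'\in I$ and $z_i<z_{i'}$, then $\tau(v_{i'})-\tau(v_i)>40b-8b=32b$.
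\end{proof}

The maximality of the scales now rules out interference between the rerouted paths.

\begin{myclaim}\label{cl:isbundle}
The spine $P$ and the paths $Q_i$, $i\in I$, form a bundle.
\end{myclaim}
\begin{proof}
Suppose that a node $w$ occurs on $Q_i$ after its last node on $P$, and on $Q_{i'}$ before its first node on $P$. Then $w$ comes strictly after $v_i$ on $Q_i$ and strictly before $v_{i'}$ on $Q_{i'}$. Let $R$ be the path that goes along $Q_i$ from $v_i$ to $w$, and then along $Q_{i'}$ from $w$ to $v_{i'}$. Both ends of $R$ lie on $P=P_j$, and they are distinct because $D$ is acyclic. By Claim~\ref{cl:hubs}, the span $\Lambda$ of $R$ is at least $32b$.

One of the two parts of $R$ has span at least $\Lambda/2$. Assume that it is the first, and let $u$ be the last node of $R_i$. Since $v_i$ lies on $R_i$, we have $\tau(u)-\tau(v_i)<8b\leq\Lambda/4$, and therefore $\tau(w)-\tau(u)>\Lambda/4$. So $u$ lies on $Q_i$ between $v_i$ and $w$. From $u$ onwards $Q_i$ coincides with $P_i$, which means that $R$ contains a subpath of $P_i$ of span at least $\lceil\Lambda/4\rceil$. Hence $j$ follows $i$ at scale $\lceil\Lambda/4\rceil\geq 8b$. This contradicts $\sigma_{ij}<2b$.

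If the second part of $R$ has span at least $\Lambda/2$, let $u$ be the first node of $R_{i'}$ instead. In the same way, the part of $R$ from $w$ to $u$ is a subpath of $P_{i'}$ of span at least $\lceil\Lambda/4\rceil$, which contradicts $\sigma_{i'j}<2b$.
\end{proof}

By~\eqref{eq:class} and Claim~\ref{cl:hubs}, this bundle has size at least $m/(80k\log(2k))$.
\end{proof}

We can now prove Theorem~\ref{thm:upper}. Let $L=\log(2k)$, and let $m$ be the number of edges of $H$. If $m\leq k^{3/2}L$, then the greedy algorithm for Tur\'an's theorem finds an independent set in $H$ of size at least
$$\frac{k^2}{k+2m}\geq\frac{\sqrt{k}}{3L}.$$
The corresponding paths are disjoint, so all these pairs can be satisfied. Otherwise, Lemma~\ref{lem:dense} gives a bundle whose size is between $\sqrt{k}/80$ and $k$, and Lemma~\ref{lem:bundle} satisfies at least $\sqrt{k}/(640L)$ pairs.

\section{Conclusions}\label{sec:conc}
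Up to factors $k^{o(1)}$ and $n^{o(1)}$, the best approximation ratio for \maxstor{} is $\sqrt{k}$ in terms of the number of pairs and $n$ in terms of the number of vertices. The first threshold is the same for polynomial-time and FPT algorithms.

Two questions remain. The first is whether Theorem~\ref{thm:poly} holds under the assumption $\mathrm{P}\neq\mathrm{NP}$. Randomness enters only through Claim~\ref{cl:good}, so it would suffice to construct a good labeling deterministically in time polynomial in $a$.

The second concerns planar graphs, where Chitnis, Feldmann, and Such\'y~\cite{cfs} excluded only a small constant ratio. Our amplification destroys planarity, since it needs many directions through each point, and we do not know whether planar instances admit a constant-factor approximation in FPT time.

\begin{thebibliography}{99}

\bibitem{abboud-bodwin}
A.~Abboud and G.~Bodwin.
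\newblock The 4/3 additive spanner exponent is tight.
\newblock {\em J. ACM}, 64(4), 2017.

\bibitem{alon}
N.~Alon.
\newblock Testing subgraphs in large graphs.
\newblock {\em Random Struct. Algorithms}, 21(3--4):359--370, 2002.

\bibitem{arkin-hassin}
E.~M. Arkin and R.~Hassin.
\newblock A note on orientations of mixed graphs.
\newblock {\em Discrete Appl. Math.}, 116(3):271--278, 2002.

\bibitem{behrend}
F.~A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 32(12):331--332, 1946.

\bibitem{cfs}
R.~Chitnis, A.~E. Feldmann, and O.~Such\'y.
\newblock A tight lower bound for planar Steiner orientation.
\newblock {\em Algorithmica}, 81(8):3200--3216, 2019.

\bibitem{ckn}
M.~Cygan, G.~Kortsarz, and Z.~Nutov.
\newblock Steiner forest orientation problems.
\newblock {\em SIAM J. Discrete Math.}, 27(3):1503--1513, 2013.

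\bibitem{elberfeld}
M.~Elberfeld, D.~Segev, C.~R. Davidson, D.~Silverbush, and R.~Sharan.
\newblock Approximation algorithms for orienting mixed graphs.
\newblock {\em Theor. Comput. Sci.}, 483:96--103, 2013.

\bibitem{gamzu-medina}
I.~Gamzu and M.~Medina.
\newblock Improved approximation for orienting mixed graphs.
\newblock {\em Algorithmica}, 74(1):49--64, 2016.

\bibitem{gss}
I.~Gamzu, D.~Segev, and R.~Sharan.
\newblock Improved orientations of physical networks.
\newblock In {\em Proc. WABI}, 2010.

\bibitem{hassin-megiddo}
R.~Hassin and N.~Megiddo.
\newblock On orientations and shortest paths.
\newblock {\em Linear Algebra Appl.}, 114/115:589--602, 1989.

\bibitem{hesse}
W.~Hesse.
\newblock Directed graphs requiring large numbers of shortcuts.
\newblock In {\em Proc. SODA}, 2003.

\bibitem{eth}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
\newblock Which problems have strongly exponential complexity?
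\newblock {\em J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{medvedovsky}
A.~Medvedovsky, V.~Bafna, U.~Zwick, and R.~Sharan.
\newblock An algorithm for orienting graphs based on cause-effect pairs and its applications to orienting protein networks.
\newblock In {\em Proc. WABI}, 2008.

\bibitem{pw}
M.~Pilipczuk and M.~Wahlstr\"om.
\newblock Directed multicut is $W[1]$-hard, even for four terminal pairs.
\newblock {\em ACM Trans. Comput. Theory}, 10(3), 2018. arXiv:1507.02178.

\bibitem{silverbush}
D.~Silverbush, M.~Elberfeld, and R.~Sharan.
\newblock Optimally orienting physical networks.
\newblock {\em J. Comput. Biol.}, 18(11), 2011.

\bibitem{wlodarczyk}
M.~W\l{}odarczyk.
\newblock Parameterized inapproximability for Steiner orientation by gap amplification.
\newblock In {\em Proc. ICALP}, 2020. arXiv:1907.06529.

\end{thebibliography}

\end{document}
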